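\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{ex}{Example}[section]
\newtheorem{mtheorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A characterisation of smooth persistence]{Smooth persistence for set-valued dynamical systems:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kourliouros, Lamb, Rasmussen, Tey, Timperi and Turaev proved that a minimal invariant set of a diffeomorphism with bounded noise persists smoothly if its boundary is $C^2$ and its boundary map is normally hyperbolic. They conjectured that both hypotheses are necessary. We prove both conjectures in every dimension, with normal hyperbolicity understood in the pointwise sense, and show that the uniform version of this notion is not necessary. For every integer $r\geq 2$ we characterise $C^r$-persistence by two inequalities for the dynamics on the boundary. For linear contractions these reduce to an explicit condition on the eigenvalues. When $r=2$ this condition is open and dense, which confirms a third conjecture of the same authors.
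\end{abstract}

\maketitle

\section{Introduction-Main Results}

Fix $d\geq 2$, a $C^2$-diffeomorphism $f$ of $\R^d$ and a number $\eps>0$. The points that can be reached from a nonempty compact set $K$ by applying $f$ with an error of size at most $\eps$ form the set
\[
F(K)=F_{f,\eps}(K):=\{y\in\R^d: d(y,f(K))\leq \eps\}.
\]
We write $d(K,K')=\sup_{x\in K}d(x,K')$, and we denote the Hausdorff distance by $d_H$ and the open $\delta$-neighbourhood by $B_\delta$. A nonempty compact set $M$ is \emph{invariant} if $F(M)=M$. It is \emph{minimal} if, in addition, it contains no other invariant set, and it is an \emph{attractor} if it is invariant and $d(F^k(B_\delta(M)),M)\to0$ for some $\delta>0$. Minimal invariant sets support the stationary measures of $f$ with bounded noise, and their topological bifurcations are described in \cite{LRR}.

The smooth theory starts with \cite{K}, where the \emph{boundary map} of $T_1\R^d=\R^d\times S^{d-1}$ was introduced:
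\[
\beta(x,n)=\beta_{f,\eps}(x,n)=(f(x)+\eps n',n'),\qquad n'=\lambda(x,n)f'(x)^{-T}n,
\]
with $\lambda(x,n)=1/|f'(x)^{-T}n|$. The main theorem of \cite{K} concerns a minimal invariant set $M$ with $C^2$ boundary. It says that $M$ is $C^2$-persistent if $\beta$ is normally hyperbolic at the outer unit normal bundle $L=N_1^+\partial M$. Three conjectures accompany it:
\begin{enumerate}
\item smooth persistence requires a $C^2$ boundary;
\item $C^2$-persistence requires normal hyperbolicity;
\item the attractor of a generic linear contraction is $C^2$-persistent.
\end{enumerate}

To our knowledge all three have remained open. There is numerical evidence for the first in \cite{LRTb}. Attractors of linear contractions are shown to be strictly convex with $C^1$ boundary in \cite{LRTa}, where further smoothness is posed as a problem; the continuous-time counterpart is in \cite{KLR}. For the related invariant graphs of dissipative twist maps, quantitative persistence results appear in \cite{HLW,KMW}. Ma\~n\'e's theorem that persistent manifolds are normally hyperbolic \cite{Man} does not settle the second conjecture. It assumes persistence, as a locally maximal invariant set, under \emph{all} $C^1$-perturbations of $\beta$, whereas here only boundary maps are allowed and nothing is assumed about their other orbits.

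We work with two notions of persistence. For $r=2$, the second is that of \cite{K}; the uniqueness required there is automatic (Lemma \ref{lem:cont}). Distances between maps are measured on a fixed large ball.

\begin{definition}
Let $M$ be a minimal invariant set of $F_{f,\eps}$ with $C^1$ boundary.
\begin{itemize}
\item[(a)] $M$ is \emph{weakly persistent} if, for all $(\tilde f,\tilde\eps)$ in a $C^2$-neighbourhood of $(f,\eps)$, the map $F_{\tilde f,\tilde\eps}$ has a minimal invariant set $\tilde M$ with $C^1$ boundary, and $d_H(\tilde M,M)\to0$ as $(\tilde f,\tilde\eps)\to(f,\eps)$.
\item[(b)] Let $f$ be $C^r$, where $r\geq2$ is an integer. $M$ is \emph{$C^r$-persistent} if, for all $(\tilde f,\tilde\eps)$ in a $C^r$-neighbourhood of $(f,\eps)$, the map $F_{\tilde f,\tilde\eps}$ has a minimal attractor $\tilde M$ with $C^r$ boundary, and $\partial\tilde M\to\partial M$ in the $C^r$ sense as $(\tilde f,\tilde\eps)\to(f,\eps)$.
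\end{itemize}
In both cases $\tilde M=M$ when $(\tilde f,\tilde\eps)=(f,\eps)$.
\end{definition}

Weak persistence asks for no attraction and no control of derivatives. It nevertheless forces a gain of regularity, which proves the first conjecture.

\begin{mtheorem}\label{thm:1}
A weakly persistent minimal invariant set has a $C^2$ boundary.
\end{mtheorem}

Let $n(x)$ be the outer unit normal of $\Gamma=\partial M$. Whenever $M$ is invariant and $\Gamma$ is $C^1$, the restriction $\beta|_L$ projects to a bi-Lipschitz homeomorphism $g$ of $\Gamma$ (Lemma \ref{lem:balls}). Put
\[
\lambda(x)=\lambda(x,n(x)),\qquad \lambda_k(x)=\lambda(x)\lambda(g(x))\cdots\lambda(g^{k-1}(x)).
\]
For $s\geq0$ we say that \emph{condition $(R_s)$} holds if there are $C>0$ and $\theta\in(0,1)$ with
\begin{equation}\tag{$R_s$}
\lambda_k(x)\,\|Dg^k(x)^{-1}\|^s\leq C\theta^k\quad\text{for all $k\geq0$ and almost all $x\in\Gamma$}.
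\end{equation}
We call $\beta$ \emph{$m$-normally hyperbolic} at an invariant $C^1$ manifold $L$ if there is a continuous invariant splitting $TL\oplus N^s\oplus N^u$ of the ambient tangent bundle along $L$ such that, for some $C>0$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:nh}
\begin{aligned}
\|D\beta^k|_{N^s_z}\|\,\|(D\beta^k|_{T_zL})^{-1}\|^j&\leq C\theta^k,\\
\|(D\beta^k|_{N^u_z})^{-1}\|\,\|D\beta^k|_{T_zL}\|^j&\leq C\theta^k
\end{aligned}
\end{equation}
for all $z\in L$, $k\geq0$ and $0\leq j\leq m$. If $N^u=0$ we say \emph{$m$-normally attracting}. This is the pointwise (eventual, relative) notion of \cite{HPS}, and for $m=1$ it is the one in Ma\~n\'e's theorem.

\begin{mtheorem}\label{thm:2}
Let $f$ be a $C^r$-diffeomorphism, $2\leq r<\infty$, and let $M$ be a minimal invariant set of $F_{f,\eps}$ with $C^1$ boundary. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ is $C^r$-persistent;
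\item[(ii)] $\partial M$ is $C^r$ and $\beta_{f,\eps}$ is $(r-1)$-normally hyperbolic at $N_1^+\partial M$;
\item[(iii)] $(R_0)$ and $(R_r)$ hold.
\end{itemize}
For $r=2$ they are also equivalent to:
\begin{itemize}
\item[(iv)] $M$ is weakly persistent and all the sets $\tilde M$ are attractors.
\end{itemize}
\end{mtheorem}

The theorem of \cite{K} is the implication (ii)$\Rightarrow$(i) for $r=2$, under a stronger, uniform form of normal hyperbolicity. The implication (i)$\Rightarrow$(ii) for $r=2$ is the second conjecture.

For $A\in GL(d,\R)$ of spectral radius less than one, $F_{A,\eps}$ has a unique invariant set $M_A$, and it is an attractor \cite{LRTa}. In this case condition (iii) can be decided completely.

\begin{mtheorem}\label{thm:3}
Let $2\leq r<\infty$. The attractor $M_A$ is $C^r$-persistent if and only if
\[
\frac{\log|\mu'|}{\log|\mu|}\notin\Big[\frac r{r-1},\,r\Big]\quad\text{for all eigenvalues $\mu,\mu'$ of $A$}.
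\]
In particular, $M_A$ is $C^2$-persistent exactly when $|\mu|^2\neq|\mu'|$ for all $\mu,\mu'$, which is an open and dense condition. When it fails, arbitrarily $C^2$-small perturbations have minimal invariant sets near $M_A$ whose boundary is not $C^1$.
\end{mtheorem}

The next example shows that the second conjecture must be read with the pointwise notion \eqref{eq:nh}.

\begin{ex}
For $A=\operatorname{diag}(1/2,1/8)$ the set $M_A$ is $C^2$-persistent, but $\beta_{A,\eps}$ is not normally hyperbolic at $L$ in the uniform sense of \cite{K}.
\end{ex}
\begin{proof}
Persistence follows from Theorem \ref{thm:3}. The definition in \cite{K} asks for a normal rate $\lambda_*$ and a tangential rate $\mu_*$, both valid on all of $L$, with $\lambda_*\mu_*<1$. At the fixed point of $\beta$ with $n=(1,0)$, the tangential eigenvalue is $4$ and the normal eigenvalues are $1/2$ and $1/8$ (see the end of Section \ref{sec:lin}). Hence $\lambda_*\mu_*\geq2$.
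\end{proof}

Sections \ref{sec:bm} and \ref{sec:cont} are preparatory, and Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:reg}, \ref{sec:nh} and \ref{sec:lin}. The central argument is in Section \ref{sec:reg}. We place small convex bumps along a finite orbit segment of $g$ and magnify the perturbed boundary. The limit solves a Bellman equation and is even. Since it is also differentiable, the centres of the bumps form an optimal orbit. This bounds the convexity that can accumulate along the segment, and the bound is $(R_2)$.

Several ideas come from elsewhere. Hyperbolicity was deduced from the robust absence of conjugate points by Ruggiero \cite{Rug} for geodesic flows, and in \cite{CIS} for convex Hamiltonians. There the hypothesis concerns all orbits, while ours concerns only those on an unknown perturbed boundary. Lemmas \ref{lem:balls} and \ref{lem:C2} are analogues of regularity results of Fathi \cite{Fa} and Arnaud \cite{Ar}. Lemma \ref{lem:slide} is a form of the sliding method \cite{BN}. Section \ref{sec:lin} adapts the bounded Jacobi field criterion of \cite{Eb,CI}. The pairing of rates in conformally symplectic dynamics is well known, cf.\ \cite{GLS}. Finally, the plan of the proof of (ii)$\Rightarrow$(i), including the exclusion of saddles, is that of \cite{K}.

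We remark that the perturbations behind Theorem \ref{thm:1} are small only in the $C^2$ topology. We do not decide whether that theorem remains true when only $C^\infty$-small perturbations are allowed.

\section{The boundary map at a $C^1$ boundary}\label{sec:bm}

In this section $M$ is invariant and $\Gamma=\partial M$ is a $C^1$ hypersurface. Being a union of closed $\eps$-balls, $M$ lies locally on one side of $\Gamma$. Unless we say otherwise, in Sections \ref{sec:bm} and \ref{sec:cont} the diffeomorphism $f$ need only be $C^{1,1}$, so that $\beta$ is a locally bi-Lipschitz homeomorphism. Let $\pi(x,n)=x$. Part (a) of the first lemma is contained in \cite[Theorem 1]{K}.

\begin{lemma}\label{lem:balls}
\begin{itemize}
\item[(a)] $\beta(L)=L$. Thus $g(x)=\pi\beta(x,n(x))$ is a homeomorphism of $\Gamma$, and $g(x)=f(x)+\eps n(g(x))$.
\item[(b)] $\Gamma=\{y:d(y,f(M))=\eps\}$. For $y\in M$ and $y'\in\Gamma$ we have $|y'-f(y)|\geq\eps$, with equality exactly when $y\in\Gamma$ and $y'=g(y)$.
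\item[(c)] Every point of $\Gamma$ is touched by an open ball of radius $r_0$ inside $M$ and by one outside $M$. Here $r_0>0$ depends only on bounds for $\eps^{\pm1}$, $\|(f')^{\pm1}\|$ and $\operatorname{Lip}f'$ on a ball containing $M$. The normal $n$ is $r_0^{-1}$-Lipschitz, and $g$ is bi-Lipschitz.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $d(y',f(M))=\eps$, and let $f(y)$ be a nearest point of $f(M)$. Then $y\in\Gamma$, and $(y'-f(y))/\eps$ is the outer normal of $f(M)$ at $f(y)$. Hence
\begin{equation}\label{eq:near}
\beta(y,n(y))=\big(y',(y'-f(y))/\eps\big).
\end{equation}
So far invariance has not been used. Every $y'\in\Gamma$ satisfies $d(y',f(M))=\eps$, and since $B_\eps(f(y))\subset M$, the second entry in \eqref{eq:near} is then $n(y')$. Thus $\beta^{-1}(L)\subset L$. By invariance of domain, $\beta^{-1}(L)$ is open and closed in $L$. It has the same finite number of components as $L$, so it equals $L$. This gives (a), and (b) follows from \eqref{eq:near}.

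Inner balls of radius $\eps$ are given. For $x\in\Gamma$ and $y\in M$, the inequality $|g(x)-f(y)|\geq\eps$ reads
\[
2\eps\ip{f(y)-f(x)}{n(g(x))}\leq|f(y)-f(x)|^2.
\]
As $f'(x)^Tn(g(x))=\lambda(x)n(x)$, Taylor's formula gives $\ip{y-x}{n(x)}\leq C|y-x|^2$. This is the outer ball condition. For $x,y\in\Gamma$, the inner ball at either point misses the outer ball at the other, so $|x-y\pm r_0(n(x)+n(y))|\geq2r_0$. Adding the squares yields $r_0|n(x)-n(y)|\leq|x-y|$.
\end{proof}

Let $\sigma$ be the signed distance to $\Gamma$, negative inside $M$. By (c), on the \emph{collar} $\{|\sigma|<r_0/2\}$ the nearest point projection $p$ onto $\Gamma$ is Lipschitz and $\nabla\sigma=n\circ p$ \cite[\S4]{Fed}. If $\Gamma$ is $C^r$ with $r\geq2$, then $p$ is $C^{r-1}$ and so $\sigma$ is $C^r$ on the collar.

We call $x\in\Gamma$ \emph{regular} if $n$ is differentiable at $g^k(x)$ for all $k\in\mathbb Z$. Almost every point is regular, by Rademacher's theorem. At a regular point the shape operator $S=Dn$ is symmetric, $\|S\|\leq r_0^{-1}$, and $\Gamma$ has a second order Taylor expansion.

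Suppose for the moment that $f$ is $C^2$. The contact form $\alpha=n\,dx$ satisfies $\beta^*\alpha=\lambda\alpha$. Its kernel at $(x,n)$ is $\Delta=\{(\xi,\nu):\xi,\nu\perp n\}$. Differentiating $f'(x)^Tn'=\lambda n$, we find that $(\xi',\nu')=D\beta(\xi,\nu)$ is given on $\Delta$ by
\begin{equation}\label{eq:Db}
\begin{aligned}
\xi'&=f'(x)\xi+\eps\nu',\\
\ip{\nu'}{f'(x)\zeta}&=\lambda\ip\nu\zeta-\ip{n'}{f''(x)(\xi,\zeta)}\quad\text{for all }\zeta\perp n.
\end{aligned}
\end{equation}
Consequently the symplectic form $\omega((\xi_1,\nu_1),(\xi_2,\nu_2))=\ip{\nu_1}{\xi_2}-\ip{\nu_2}{\xi_1}$ on $\Delta$ satisfies
\begin{equation}\label{eq:om}
\omega(D\beta\,u,D\beta\,v)=\lambda\,\omega(u,v).
\end{equation}

\begin{lemma}\label{lem:C2}
If $f$ is $C^2$ and $(R_2)$ holds, then $\Gamma$ is $C^2$.
\end{lemma}

\begin{proof}
For $x$ in a set $\Gamma_0$ of regular points of full measure, every $v=(\xi,S(x)\xi)$ satisfies
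\begin{equation}\label{eq:back}
\lambda_k(g^{-k}(x))\,|D\beta^{-k}v|^2\leq C\theta^k|v|^2\qquad(k\geq0).
\end{equation}
Let $x\in\Gamma$ be arbitrary, and let $S',S''$ be limits of $S$ along two sequences in $\Gamma_0$ tending to $x$. By continuity of $D\beta$, inequality \eqref{eq:back} holds for $u=(\xi,S'\xi)$ and for $v=(\zeta,S''\zeta)$. By \eqref{eq:om},
\[
\ip{(S'-S'')\xi}\zeta=\omega(u,v)=\lambda_k(g^{-k}(x))\,\omega(D\beta^{-k}u,D\beta^{-k}v)\longrightarrow0.
\]
So $S'=S''$, and $S|_{\Gamma_0}$ extends continuously to $\Gamma$. A Lipschitz map whose derivative agrees almost everywhere with a continuous function is $C^1$. Hence $n$ is $C^1$.
\end{proof}

The next two lemmas show that $\lambda$ governs the distance of pseudo-orbits from $\Gamma$. A set $K$ is \emph{forward invariant} if $F(x)\subset K$ for all $x\in K$.

\begin{lemma}\label{lem:step}
For every $\delta>0$ there is $\delta'>0$ with the following property. If $y'\in F(y)$, $\sigma(y)\leq\delta'$ and $\sigma(y')\geq-\delta'$, then $y$ and $y'$ lie in the collar, $|p(y')-g(p(y))|\leq\delta$, and
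\[
\sigma(y')\leq\lambda(p(y))\,\sigma(y)+\delta|\sigma(y)|.
\]
\end{lemma}

\begin{proof}
As $\delta'\to0$, every limit of such pairs has $y\in M$ and $y'\in\Gamma$. By Lemma \ref{lem:balls}(b) it has $y\in\Gamma$ and $y'=g(y)$. So, uniformly, $y$ is close to $x=p(y)$ and $y'$ is close to $g(x)$. The point $y''=y'+f(x)-f(y)$ belongs to $F(x)\subset M$. Therefore
\[
\sigma(y')\leq\sigma(y')-\sigma(y'')=\ip{n(g(x))+o(1)}{f(y)-f(x)}=(\lambda(x)+o(1))\,\sigma(y).\qedhere
\]
\end{proof}

We shall use the following principle \cite{Sch}. If $(\varphi_k)$ is a subadditive sequence of continuous functions over a homeomorphism of a compact metric space, then
\begin{equation}\label{eq:var}
\lim_{k\to\infty}\frac1k\max\varphi_k=\sup_{\mathfrak m\text{ ergodic}}\ \lim_{k\to\infty}\frac1k\int\varphi_k\,d\mathfrak m.
\end{equation}
Put $\gamma(f)=\lim_k\frac1k\log\max_\Gamma\lambda_k$. Condition $(R_0)$ means that $\gamma(f)<0$.

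\begin{lemma}\label{lem:climb}
If $\gamma(f)>0$, then for all sufficiently small $t>0$:
\begin{itemize}
\item[(a)] every forward invariant neighbourhood of $M$ meets $\{\sigma=t\}$;
\item[(b)] there are $\kappa>0$ and a nonempty finite set $K\subset\{0<\sigma\leq t\}$ with $K\subset F_{f,\eps-\kappa}(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:var} and the ergodic theorem, there are $x_0\in\Gamma$ and $c\in(0,1)$ with $c^k\lambda_k(x_0)\to\infty$. Given any $t_0\in(0,t]$, set
\[
x_k=g^k(x_0),\qquad t_{k+1}=\min\{t,\,c\lambda(x_k)t_k\},\qquad y_k=x_k+t_kn(x_k).
\]
Then $t_k=t$ infinitely often. For small $t$,
\[
|y_{k+1}-f(y_k)|=\eps+t_{k+1}-\lambda(x_k)t_k+O(t_k^2)\leq\eps-\tfrac12(1-c)t_{k+1}.
\]
Taking $t_0$ small proves (a). For (b), use compactness to choose $i<j$ with $t_i=t_j=t$ and $|y_i-y_j|<\frac14(1-c)t$, and let $K=\{y_i,\dots,y_{j-1}\}$.
\end{proof}

\section{Continuation of Minimal Invariant Sets}\label{sec:cont}

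We write $\tilde F=F_{\tilde f,\tilde\eps}$. Each iterate $\tilde F^k(K)$ depends continuously on $(K,\tilde f,\tilde\eps)$, with the $C^0$ topology on maps. The closure of a forward invariant set is forward invariant, and a nonempty compact forward invariant set $K$ contains the invariant set $\bigcap_kF^k(K)$. The following lemma is close to results in \cite{LRR}.

\begin{lemma}\label{lem:cont}
Let $M$ be a minimal invariant set. There is an open set $U\supset M$ such that, for $(\tilde f,\tilde\eps)$ $C^0$-close to $(f,\eps)$, the map $\tilde F$ has a smallest closed forward invariant set $M(\tilde f,\tilde\eps)$ meeting $U$. Moreover:
\begin{itemize}
\item[(a)] any minimal invariant set of $\tilde F$ that meets $U$ equals $M(\tilde f,\tilde\eps)$;
\item[(b)] if $\partial M$ is $C^1$ and $\delta>0$, then $M(\tilde f,\tilde\eps)\supset\{\sigma\leq-\delta\}$ for all $(\tilde f,\tilde\eps)$ close enough to $(f,\eps)$;
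\item[(c)] if $M$ is an attractor, then $M(\tilde f,\tilde\eps)$ is a minimal invariant set for nearby parameters, and it tends to $M$ as $(\tilde f,\tilde\eps)\to(f,\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $q\in M$. By minimality, the orbit $\bigcup_{k\geq0}F^k(x)$ of each $x\in M$ is dense in $M$. So some $F^k(x)$ contains a point $y$ with $|f(y)-f(q)|<\eps$. This is an open condition. By compactness there is $U$ such that, for nearby parameters, the $\tilde F$-orbit of every point of $U$ contains $f(q)$. The closure of the $\tilde F$-orbit of $f(q)$ is then the required set, and (a) follows.

A finite part of the $F$-orbit of $f(q)$ is as dense in $M$ as we wish, so $d(M,M(\tilde f,\tilde\eps))\to0$. By Lemma \ref{lem:balls}(b), the maximum of $d(\cdot,f(M))$ on $\{\sigma\leq-\delta\}$ is less than $\eps$. One more application of $\tilde F$ gives (b).

For (c), let $\delta$ be small and $K=\overline{B_\delta(M)}\subset U$. Choose $m$ with $F^k(K)\subset B_{\delta/2}(M)$ for $k\geq m$. For nearby parameters, $\tilde F^k(K)\subset K$ for $m\leq k<2m$, and hence for all $k\geq m$. Also $\tilde F^k(M)\subset K$ for $k<m$. Thus $M(\tilde f,\tilde\eps)\subset K$. This compact set has no proper nonempty closed forward invariant subset, so it is invariant and minimal.
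\end{proof}

Below, $\ell$ is a common Lipschitz constant, on our large ball, of all the maps considered.

\begin{lemma}\label{lem:slide}
Let $K_s,K'_s$, $0\leq s\leq s_0$, be continuous families of compact sets, where $s_0>0$. Suppose that, for some numbers $e(s)>0$,
\[
K_s\subset F_{f,e(s)}(K_s),\qquad F_{f,e(s)+s}(K_s')\subset K_s'.
\]
If $\ell\,d(K_{s_0},K'_{s_0})\leq s_0$, then $K_0\subset K_0'$.
\end{lemma}

\begin{proof}
If $\ell\,d(K_s,K_s')\leq s$, then $K_s\subset F_{f,e(s)}(K_s)\subset F_{f,e(s)+s}(K_s')\subset K_s'$. So the set of $s\in(0,s_0]$ with $K_s\subset K'_s$ is nonempty, open and closed. Let $s\to0$.
\end{proof}

\begin{coro}\label{cor:comp}
Suppose that $M(\tilde f,\tilde\eps)$ is a minimal attractor for all parameters in a $C^r$-neighbourhood of $(f,\eps)$. Then there is $\delta_1>0$ such that, for parameters in a smaller neighbourhood, every compact set $K\subset B_{\delta_1}(M)$ with $K\subset\tilde F(K)$ lies in $M(\tilde f,\tilde\eps)$.
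\end{coro}

\begin{proof}
Fix a small $s_0>0$ and put $\delta_1=s_0/(2\ell)$, $K_s=K$ and $K_s'=M(\tilde f,\tilde\eps+s)$. The family $K'_s$ is continuous, by Lemma \ref{lem:cont}(c) applied to each of its members and by Lemma \ref{lem:cont}(a). We have $K'_0\subset K'_{s_0}$, and $d(M,K_0')\leq\delta_1$ for parameters close to $(f,\eps)$. So Lemma \ref{lem:slide} applies to $\tilde f$ with $e(s)=\tilde\eps$.
\end{proof}

\begin{lemma}\label{lem:resp}
Let $M$ be a minimal invariant set with $C^1$ boundary that satisfies $(R_0)$. Then $M$ is an attractor. There is $C$ such that, whenever $\kappa=\|\tilde f-f\|_{C^0}$ is small,
\[
\{\sigma\leq-C\kappa\}\subset M(\tilde f,\eps)\subset\{\sigma\leq C\kappa\}.
\]
\end{lemma}

\begin{proof}
The continuous function $w_0=\sum_{j\geq0}\lambda_j\circ g^{-j}$ satisfies $\lambda w_0=w_0\circ g-1$. Approximating it, we obtain a Lipschitz function $w>0$ and $\vartheta\in(0,1)$ with $\lambda w<\vartheta\,w\circ g$. On the collar let $V=\sigma/(w\circ p)$, and put $M^t=M\cup\{0<V\leq t\}$. Lemma \ref{lem:step} gives $F(M^t)\subset M^{\vartheta t}$ for small $t$, so $M$ is an attractor. As $V$ is Lipschitz, $F_{\tilde f,\eps}(M^t)\subset M^{\vartheta t+C\kappa}$. Hence $M^t$ is forward invariant for $t=C\kappa/(1-\vartheta)$, which proves the second inclusion.

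Let $\tilde M=M(\tilde f,\eps)$ and assume $M\not\subset\tilde M$. By Lemma \ref{lem:cont}(b), $M\setminus\tilde M$ lies in an arbitrarily thin collar when $\kappa$ is small. Let $t$ be the supremum of $-V$ on this set. Write a point of it as $y'=g(x)-s\,n(g(x))$, and let
\[
y=\tilde f^{-1}\big(f(x)-s\,n(g(x))\big)=x-s f'(x)^{-1}n(g(x))+O(s^2+\kappa).
\]
Then $y'\in F_{\tilde f,\eps}(y)$, so $y\notin\tilde M$. Therefore
\[
t\geq-V(y)=\frac{s}{\lambda(x)w(x)}+O(s^2+\kappa)\geq-\vartheta^{-1}V(y')-C\kappa.
\]
Taking the supremum over $y'$ gives $(\vartheta^{-1}-1)t\leq C\kappa$, and the first inclusion follows.
\end{proof}

We now describe a deformation of $f$ that changes $\lambda$ but neither $M$ nor $g$. Let $M$ be invariant with $C^1$ boundary. Fix a $C^\infty$ vector field $X$, compactly supported in the collar, with $\ip Xn\geq1$ on $\Gamma$. Let $\Psi_\tau$ be the flow of $\sigma X$, and put $f_\tau=f\circ\Psi_\tau$. The flow preserves $M$ and fixes $\Gamma$ pointwise. So $M$ is invariant for $F_{f_\tau,\eps}$, with the same $g$ and with multiplier
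\begin{equation}\label{eq:tau}
\lambda^\tau=e^{\tau\ip Xn}\lambda.
\end{equation}
If $f$ and $\Gamma$ are $C^r$, $r\geq2$, then $f_\tau\to f$ in $C^r$ as $\tau\to0$. In general we only have $\|\Psi_\tau-\mathrm{id}\|_{C^{1,1}}\leq C|\tau|$. For small $\tau$, the mollifications of $\Psi_\tau$ are then $C^\infty$-diffeomorphisms which lie within $C|\tau|$ of the identity in $C^2$ and converge uniformly to $\Psi_\tau$.

\begin{lemma}\label{lem:tau}
If $M$ is minimal for $F_{f,\eps}$, then it is minimal for $F_{f_\tau,\eps}$ for all small $\tau<0$.
\end{lemma}

\begin{proof}
Let $K\subset M$ be invariant for $F_{f_\tau,\eps}$, and let $y\in\partial K$. By Lemma \ref{lem:cont}(b), $y$ is uniformly close to $\Gamma$ when $\tau$ is small. The set $K$ contains a closed $\eps$-ball with $y$ on its boundary. This ball lies in $M$, so by compactness its outer normal at $y$ is close to $n(p(y))$. As $\sigma(y)\leq0$, the field $\sigma X$ either vanishes at $y$ or points strictly into the ball. Thus $\Psi_t(K)\subset K$ for $t\geq0$, that is, $K\subset\Psi_\tau(K)$. It follows that $F(K)\subset F_{f_\tau,\eps}(K)=K$, and so $K=M$.
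\end{proof}

\section{Regularity of Weakly Persistent Sets}\label{sec:reg}

In view of Lemma \ref{lem:C2}, Theorem \ref{thm:1} is a consequence of the following more precise statement.

\begin{theorem}\label{thm:R2}
If $f$ is $C^2$ and $M$ is weakly persistent, then $\gamma(f)\leq0$ and $(R_2)$ holds.
\end{theorem}

The proof has five parts: (a) the bound on $\gamma$, (b) the perturbation, (c) the magnified limit, (d) its symmetry, and (e) the growth of $Dg^k$. We fix an even $C^\infty$ function $\chi\geq0$ on $\R^d$ with $\chi(v)=|v|^2$ for $|v|\leq1$ and $\chi(v)=0$ for $|v|\geq2$.

\begin{proof}
By Lemma \ref{lem:cont}(a), after shrinking the neighbourhood, the sets $\tilde M$ in the definition of weak persistence are the sets $M(\tilde f,\tilde\eps)$. They all satisfy Lemma \ref{lem:balls}(c) with the same $r_0$.

\medskip
\noindent(a) For small $s>0$ the set $M(f,\eps+s)$ is forward invariant for $F$. It contains $M$, and hence $F_{f,\eps+s}(M)=\overline{B_s(M)}$. These neighbourhoods of $M$ shrink to $M$ as $s\to0$, so $\gamma(f)\leq0$ by Lemma \ref{lem:climb}(a). By \eqref{eq:tau} and Lemma \ref{lem:tau}, for small $\tau<0$ the set $M$ is minimal for $F_{f_\tau,\eps}$ and $\lambda^\tau$ satisfies $(R_0)$.

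\medskip
\noindent(b) Fix such a $\tau$, a regular point $x_0$ and an integer $T\geq0$. For $k\in\mathbb Z$ write $x_k=g^k(x_0)$, $n_k=n(x_k)$ and $S_k=S(x_k)$. Let $E$ be the set $\{x_0,\dots,x_T\}$; the orbit may be periodic. For $\eta>0$ and small $\rho>0$ put
\[
\psi_\rho(y)=y+\eta\rho^2\sum_{x\in E}\chi\Big(\frac{y-x}\rho\Big)n(x),\qquad f_\rho=f\circ\Psi^\rho\circ\psi_\rho,
\]
where $\Psi^\rho$ is a mollification of $\Psi_\tau$ with uniform error at most $\rho^3$. Once $\rho$ is small the bumps have disjoint supports. Then $\|\Psi^\rho\circ\psi_\rho-\mathrm{id}\|_{C^2}\leq C(\eta+|\tau|)$, with $C$ independent of $E$ and $\rho$. We can therefore fix $\eta>0$, \emph{independently of $x_0$, $T$ and small $\tau$}, so that $(f_\rho,\eps)$ lies in the neighbourhood of weak persistence.

Let $M_\rho=M(f_\rho,\eps)$, with boundary $\Gamma_\rho$ and outer normal $n_\rho$. This minimal set meets $M$, so by Lemma \ref{lem:cont}(a) it is also the continuation of $M$ regarded as a minimal set of $F_{f_\tau,\eps}$. Since $\|f_\rho-f_\tau\|_{C^0}=O(\rho^2)$, Lemma \ref{lem:resp} gives
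\begin{equation}\label{eq:pinch}
\{\sigma\leq-C_\tau\rho^2\}\subset M_\rho\subset\{\sigma\leq C_\tau\rho^2\}.
\end{equation}

\medskip
\noindent(c) Let $y\in\Gamma_\rho$. By \eqref{eq:pinch}, the ball with centre $p(y)-r_0n(p(y))$ and radius $r_0-C_\tau\rho^2$ lies in $M_\rho$. It misses the outer ball of $M_\rho$ at $y$, whence $|n_\rho(y)+n(p(y))|\geq2-O(\rho^2)$. So $n_\rho-n\circ p\to0$ uniformly. In a cylinder of fixed size about $x_k$, each segment parallel to $n_k$ therefore crosses $\Gamma_\rho$ only outwards, and so exactly once. Thus $\Gamma_\rho$ is there a graph over $T_{x_k}\Gamma$. By Lemma \ref{lem:balls}(c), the gradient of the graph function is Lipschitz, uniformly in $\rho$.

Introduce coordinates $(\xi,s)\in T_{x_k}\Gamma\times\R$ by
\[
y_k(\xi,s)=x_k+\rho\xi+\rho^2\big(s-\tfrac12\ip{S_k\xi}\xi\big)n_k.
\]
From now on, error terms refer to $\rho\to0$ with $k$ fixed, uniformly for bounded coordinates. Since $x_k$ is regular, $\sigma(y_k(\xi,s))=\rho^2(s+o(1))$. The hypersurface $\Gamma_\rho$ is a graph $s=h_k^\rho(\xi)$, where $|h_k^\rho|\leq C_\tau+o(1)$ and $\nabla h_k^\rho$ is uniformly Lipschitz. Along a diagonal sequence $\rho\to0$ we obtain, for all $k\in\mathbb Z$,
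\[
h_k^\rho\to h_k\ \text{ in }C^1_{\rm loc},\qquad h_k\in C^1(T_{x_k}\Gamma),\qquad|h_k|\leq C_\tau.
\]

Let $\phi_k=\eta\chi$ if $x_k\in E$, and $\phi_k=0$ otherwise. Up to $o(1)$, both $\psi_\rho$ and $\Psi^\rho$ preserve $\xi$; the first adds $\phi_k(\xi)$ to $s$, and the second multiplies $s$ by $e^{\tau\ip{X(x_k)}{n_k}}$. Now expand $f$ to second order at $x_k$, and use
\[
|\eps n+v|=\eps+\ip vn+\frac{|v|^2-\ip vn^2}{2\eps}+O(|v|^3).
\]
The result is
\begin{multline}\label{eq:exp}
|y_{k+1}(\xi',s')-f_\rho(y_k(\xi,s))|\\
=\eps+\rho^2\big[s'-\lambda^\tau(x_k)(s+\phi_k(\xi))+W_k(\xi,\xi')+o(1)\big],
\end{multline}
where $W_k$ is the quadratic form
\begin{align*}
W_k(\xi,\xi')={}&\frac{|\xi'-f'(x_k)\xi|^2}{2\eps}-\frac12\ip{n_{k+1}}{f''(x_k)(\xi,\xi)}\\
&+\frac{\lambda(x_k)}2\ip{S_k\xi}\xi-\frac12\ip{S_{k+1}\xi'}{\xi'}.
\end{align*}
The norm of $W_k$ is bounded in terms of $f$, $\eps$ and $r_0$ alone. The same expansion holds for $f$ itself, with $\tau=\eta=0$. Applying it to the identity $|g(y)-f(y)|=\eps$ on $\Gamma$ gives
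\begin{equation}\label{eq:W0}
W_k(\xi,Dg(x_k)\xi)=0.
\end{equation}

For $y,y'\in\Gamma_\rho$ we have $|y'-f_\rho(y)|\geq\eps$, by Lemma \ref{lem:balls}(b). Given $y'\in\Gamma_\rho$, equality holds at the point $y\in\Gamma_\rho$ with $f_\rho(y)=y'-\eps n_\rho(y')$. If $y'$ has bounded coordinates at $x_{k+1}$, then $n_\rho(y')=n_{k+1}+O(\rho)$. So $f_\rho(y)=f(x_k)+O(\rho)$, and $y$ has bounded coordinates at $x_k$. Passing to the limit in \eqref{eq:exp} we obtain the Bellman equation
\begin{equation}\label{eq:bell}
h_{k+1}(\xi')=\max_{\xi}\big[\lambda^\tau(x_k)\big(h_k(\xi)+\phi_k(\xi)\big)-W_k(\xi,\xi')\big],\qquad k\in\mathbb Z,
\end{equation}
in which the maximum is attained.

\medskip
\noindent(d) Since $\lambda^\tau$ satisfies $(R_0)$, a bounded sequence with $c_{k+1}\leq\lambda^\tau(x_k)c_k$ for all $k\in\mathbb Z$ is nonpositive. We use this three times.

First, \eqref{eq:W0}, \eqref{eq:bell} and $\phi_k\geq0$ give $\inf h_{k+1}\geq\lambda^\tau(x_k)\inf h_k$. Hence $h_k\geq0$.

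Second, $\phi_k$ and $W_k$ are even. By \eqref{eq:bell}, the numbers $c_k=\sup_\xi|h_k(\xi)-h_k(-\xi)|$ satisfy the above inequality. Hence each $h_k$ is even, and, being differentiable, has $\nabla h_k(0)=0$.

Third, let $\xi$ attain the maximum in \eqref{eq:bell} for $\xi'=0$. Then the function $\xi'\mapsto h_{k+1}(\xi')+W_k(\xi,\xi')$ has a minimum at $0$. Its gradient there is $-f'(x_k)\xi/\eps$, so $\xi=0$. Thus $h_{k+1}(0)=\lambda^\tau(x_k)h_k(0)$, and hence $h_k(0)=0$ for all $k$.

\medskip
\noindent(e) Take $v\in T_{x_0}\Gamma$ so small that $v_k=Dg^k(x_0)v$ has norm at most $1$ for $0\leq k\leq T$. By \eqref{eq:W0} and \eqref{eq:bell},
\begin{align*}
h_{k+1}(v_{k+1})&\geq\lambda^\tau(x_k)\big(h_k(v_k)+\eta|v_k|^2\big)\qquad(0\leq k<T),\\
0=h_{T+1}(0)&\geq\lambda^\tau(x_T)\big(h_T(v_T)+\eta|v_T|^2\big)-W_T(v_T,0).
\end{align*}
Combining these with $h_0\geq0$, we find
\[
\eta\sum_{k=0}^T\frac{|v_k|^2}{\lambda_k^\tau(x_0)}\leq\frac{W_T(v_T,0)}{\lambda^\tau_{T+1}(x_0)}.
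\]
The constant $C_\tau$ has disappeared, so we may let $\tau\to0$. By homogeneity the result holds for all $v$. With $e_k=|v_k|^2/\lambda_k(x_0)$ it says that
\[
\Sigma_T:=\sum_{k=0}^Te_k\leq\Lambda e_T,
\]
where $\Lambda>1$ is independent of $x_0$, $v$ and $T$. Hence $\Sigma_{T-1}\leq(1-\Lambda^{-1})\Sigma_T$ for every $T\geq1$, and so
\[
|v|^2\leq\Lambda(1-\Lambda^{-1})^T\,\frac{|Dg^T(x_0)v|^2}{\lambda_T(x_0)}.
\]
This is $(R_2)$.
\end{proof}

\section{Equivalence of Persistence and Normal Hyperbolicity}\label{sec:nh}

Theorem \ref{thm:2} is contained in the following statement.

\begin{theorem}\label{thm:equiv}
Let $f$ be $C^r$, $2\leq r<\infty$, and let $M$ be a minimal invariant set with $C^1$ boundary $\Gamma$.
\begin{itemize}
\item[(a)] $(R_0)$ and $(R_r)$ hold if and only if $\Gamma$ is $C^r$ and $\beta$ is $(r-1)$-normally hyperbolic at $L$. In that case $\beta$ is $(r-1)$-normally attracting.
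\item[(b)] If $(R_0)$ and $(R_r)$ hold, then $M$ is $C^r$-persistent.
\item[(c)] If $M$ is $C^r$-persistent, or if $r=2$ and condition {\rm(iv)} of Theorem \ref{thm:2} holds, then $(R_0)$ holds.
\item[(d)] Under the hypothesis of {\rm(c)}, $(R_r)$ holds as well.
\end{itemize}
\end{theorem}

We recall the invariant manifold theorem in the form we need (\cite[Theorem 4.1]{HPS}; see also \cite{Fen}). Let a $C^m$-diffeomorphism $\beta$, $m\geq1$, be $m$-normally attracting at a closed $C^1$ submanifold $L$. Then $L$ is $C^m$. It has a neighbourhood in which the maximal invariant set of each $C^m$-close diffeomorphism $\tilde\beta$ is an $m$-normally attracting $C^m$ submanifold $\tilde L$. Moreover, $\tilde L\to L$ in the $C^m$ sense as $\tilde\beta\to\beta$.

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
(a) When $\Gamma$ is $C^2$, let $P_k(x)$ be the map induced by $D\beta^k$ on the quotient of the ambient tangent bundle by $TL$. It preserves $\Delta/TL$, which $\omega$ identifies with $T^*L$. By \eqref{eq:om} and $\beta^*\alpha=\lambda\alpha$, the cocycle $P_k$ is block triangular. Its diagonal blocks are the scalar $\lambda_k$ and a block $P'_k$ whose norm is comparable to $\lambda_k\|(Dg^k)^{-1}\|$.

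Assume $(R_0)$ and $(R_r)$. Then $(R_s)$ holds for $0\leq s\leq r$. By Lemma \ref{lem:C2}, $\Gamma$ is $C^2$, and by continuity these inequalities hold everywhere. The off-diagonal block of $P_k(x)$ has norm at most
\[
C\sum_{i=0}^{k-1}\|P'_{k-i-1}(g^{i+1}(x))\|\,\lambda_i(x).
\]
Splitting $Dg^k$ at the same times, we get $\|P_k\|\,\|(Dg^k)^{-1}\|^j\leq C(k+1)\theta^k$ for $0\leq j\leq r-1$. Continuous complements of $TL$ form an affine space over the bundle maps from the quotient to $TL$. The case $j=1$ says that pull-back by a high iterate of $D\beta$ contracts this space. Its unique fixed point is a $D\beta$-invariant complement $N^s$. So $\beta$ is $(r-1)$-normally attracting, and $L$ is $C^{r-1}$. Then $\Gamma$ has a $C^{r-1}$ normal field, and hence is $C^r$.

Conversely, assume \eqref{eq:nh} with $m=r-1$. If $N^u=0$, the diagonal blocks of $P_k$ give $(R_0)$ and $(R_r)$. So we only have to show that $N^u=0$.

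Suppose that $\alpha$ does not vanish on $N^s_z$. Then $\lambda_k(z)\to0$. The norm of $\alpha$ on $N^u_{\beta^k(z)}$ is at most $C\lambda_k(z)\theta^k$, so $N^u\subset\Delta$ over the set $\Omega$ of limit points of the forward orbit of $z$. On this compact invariant set the norm of $\alpha|_{N^s}$ is therefore bounded away from zero, and $\lambda_k\leq C\|D\beta^k|_{N^s}\|$. For $z'\in\Omega$, $u\in N^u_{z'}$ and $v\in T_{z'}L$, relations \eqref{eq:om} and \eqref{eq:nh} give
\[
|\omega(u,v)|\leq C\lambda_k(\beta^{-k}(z'))\,|D\beta^{-k}v|\,|D\beta^{-k}u|\leq C\theta^{2k}|u||v|.
\]
As $TL$ is Lagrangian in $\Delta$, we get $u\in TL$, so $u=0$. The rank of $N^u$ is invariant and locally constant, so $N^u_z=0$. Applying this to $\beta^{-1}$, we see that $N^s_z=0$ if $\alpha$ does not vanish on $N^u_z$. At each point one of these two cases occurs, because $\alpha|_{TL}=0$.

The set $\Gamma'\subset\Gamma$ over which $N^s=0$ is open, closed and invariant, and $\lambda_k\geq c\theta^{-k}$ on it for some $c>0$. Suppose it is nonempty. On $\Gamma'$ the function $w=\sum_{j\geq0}1/\lambda_j$ is continuous and satisfies $\lambda w>w\circ g$. For small $t>0$ let
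\[
Z=\{x-s\,n(x):x\in\Gamma',\ 0\leq s<tw(x)\}.
\]
By Lemma \ref{lem:step}, if $y\in M$ and $F(y)$ meets $Z$, then $y\in Z$. So $M\setminus Z$ is a nonempty compact forward invariant set, contradicting minimality.

\medskip
\noindent(b) By (a) and the invariant manifold theorem, $\tilde\beta=\beta_{\tilde f,\tilde\eps}$ has an invariant manifold $\tilde L$ that is $C^{r-1}$-close to $L$. Applied at each nearby parameter, the theorem also shows that $\tilde L$ depends continuously on $(\tilde f,\tilde\eps)$. By $(R_0)$, $(R_1)$ and continuity, there is $k$ such that on $\tilde L$
\[
\tilde\lambda_k\leq\tfrac12,\qquad\tilde\lambda_k\|(D\tilde\beta^k|_{T\tilde L})^{-1}\|\leq\tfrac12.
\]
The second inequality and $\tilde\beta^*\alpha=\tilde\lambda\alpha$ give $\sup\|\alpha|_{T\tilde L}\|\leq\frac12\sup\|\alpha|_{T\tilde L}\|$. So $\alpha$ vanishes on $T\tilde L$. This means that $\tilde L$ is the graph of a $C^{r-1}$ unit normal field along the hypersurface $\tilde\Gamma=\pi(\tilde L)$. Thus $\tilde\Gamma$ is $C^r$ and $C^r$-close to $\Gamma$. It bounds a compact domain $D=D(\tilde f,\tilde\eps)$ close to $M$, with $\tilde L=N_1^+\partial D$.

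By \eqref{eq:near}, $\partial\tilde F(D)\subset\pi\tilde\beta(\tilde L)=\tilde\Gamma$. So each component of $\R^d\setminus\tilde\Gamma$ either lies in $\tilde F(D)$ or misses it. By Lemma \ref{lem:balls}(b) and continuity, $\tilde F(D)$ and $D$ both agree with $M$ outside a thin collar of $\Gamma$. Every component contains points outside this collar, so $\tilde F(D)=D$.

To prove minimality, note that $M$ is an attractor by Lemma \ref{lem:resp}. For small $s_0>0$, the set $D(f,\eps-s_0)$ is attracted to $M$ and is contained in its own image under $F$. So it lies in $M$. For $(\tilde f,\tilde\eps)$ close enough to $(f,\eps)$, Lemma \ref{lem:slide} therefore applies to $\tilde f$ with
\[
K_s=D(\tilde f,\tilde\eps-s),\qquad K'_s=M(\tilde f,\tilde\eps),\qquad e(s)=\tilde\eps-s.
\]
It gives $D\subset M(\tilde f,\tilde\eps)$. The latter set is minimal by Lemma \ref{lem:cont}(c), so the two are equal. As $\tilde\lambda_k\leq\frac12$, Lemma \ref{lem:resp} shows that $D$ is an attractor.

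\medskip
\noindent(c) In both cases Corollary \ref{cor:comp} applies. Suppose that $\gamma(f)\geq0$, and fix a small $\tau>0$. Then $\gamma(f_\tau)>0$ by \eqref{eq:tau}. Lemma \ref{lem:climb}(b) provides a nonempty finite set $K\subset B_{\delta_1}(M)\setminus M$ with $K\subset F_{f_\tau,\eps-\kappa}(K)$, and we may take $\kappa>0$ as small as we like.

If $M$ is $C^r$-persistent, then $\Gamma$ is $C^r$ and we let $\tilde f=f_\tau$. In case (iv), let $\tilde f$ be the composition of $f$ with a mollification of $\Psi_\tau$ such that $\|\tilde f-f_\tau\|_{C^0}\leq\kappa/2$. In both cases $\tilde f$ is $C^r$-close to $f$. With $\tilde\eps=\eps-\kappa/2$ we have $K\subset\tilde F(K)$ and $\tilde F(M)\subset M$. So $K\subset M(\tilde f,\tilde\eps)\subset M$, a contradiction.

\medskip
\noindent(d) For $r=2$ this is Theorem \ref{thm:R2}, so let $r\geq3$. Fix $\tau>0$ so small that $f_\tau$ is $C^r$-close to $f$ and $\lambda^\tau$ still satisfies $(R_0)$. Corollary \ref{cor:comp} gives $M\subset M(f_\tau,\eps)$, so $M$ is minimal for $F_{f_\tau,\eps}$.

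At each density point of the fixed point set of $g^j$ we have $Dg^j=\mathrm{id}$. So almost every $x_0\in\Gamma$ has the property
\begin{equation}\label{eq:dens}
Dg^j(x_0)=\mathrm{id}\quad\text{whenever }g^j(x_0)=x_0.
\end{equation}
Fix such a point, write $x_k=g^k(x_0)$, and put
\[
\psi_\rho(y)=y+\eta\rho^r\chi\Big(\frac{y-x_0}\rho\Big)n(x_0),\qquad f_\rho=f_\tau\circ\psi_\rho.
\]
For $\tau$ and $\eta>0$ small, independently of $x_0$ and $\rho$, the boundary $\Gamma_\rho$ of $M(f_\rho,\eps)$ lies in a small $C^r$-neighbourhood of $\Gamma$. So its signed distance function $\sigma_\rho$ is bounded in $C^r$ on a fixed collar of $\Gamma$, independently of $x_0$ and $\rho$. Let $h=-\sigma_\rho|_\Gamma$. Lemma \ref{lem:resp}, applied to $f_\tau$, gives $h=O(\rho^r)$. By interpolation with the $C^r$ bound, $\nabla h=O(\rho^{r-1})$.

For $x\in\Gamma$, the unit vector $u=\nabla\sigma_\rho(x)$ is close to $n(x)$ and has tangential part $-\nabla h(x)$. So $u=n(x)+O(\rho^{r-1})$. The point $y=x+h(x)u$ lies on $\Gamma_\rho$ and has normal $u$. Hence $(y',u')=\beta_{f_\rho,\eps}(y,u)$ belongs to the outer normal bundle of $\Gamma_\rho$. Write $n'=n(g(x))$. Since $\|f_\rho-f_\tau\|_{C^1}=O(\rho^{r-1})$, we have $u'=n'+O(\rho^{r-1})$ and
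\[
y'-g(x)=f_\rho(y)-f_\tau(x)+\eps(u'-n')=O(\rho^{r-1}).
\]
Expand $\sigma_\rho$ at $y'$, and use $\ip{u'}{u'-n'}=\frac12|u'-n'|^2$ and $2r-2\geq r+1$. This gives
\begin{align*}
h(g(x))&=\ip{n'}{f_\rho(y)-f_\tau(x)}+O(\rho^{2r-2})\\
&=\lambda^\tau(x)\Big(h(x)+\eta\rho^r\chi\Big(\frac{x-x_0}\rho\Big)\Big)+O(\rho^{r+1}).
\end{align*}

Parametrise $\Gamma$ near $x_k$ as a graph over $T_{x_k}\Gamma$, and consider the functions $\xi\mapsto\rho^{-r}h(\rho\xi)$ in these charts. They are uniformly bounded and uniformly Lipschitz. Their $r$-th derivatives are bounded by a constant $C_0$ independent of $x_0$, $k$ and $\rho$. Along a diagonal sequence they converge locally uniformly to uniformly bounded functions $h_k$, which satisfy
\[
h_{k+1}(Dg(x_k)\xi)=\lambda^\tau(x_k)\big(h_k(\xi)+\phi_k(\xi)\big),\qquad k\in\mathbb Z.
\]
Here $\phi_k=\eta\chi$ if $x_k=x_0$, and $\phi_k=0$ otherwise. Iterating backwards and using $(R_0)$ and \eqref{eq:dens}, we find for $k\geq1$ that
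\[
h_k=c_k\,\chi\circ Dg^k(x_0)^{-1},\qquad c_k=\eta\sum_{j<k,\ x_j=x_0}\lambda^\tau_{k-j}(x_0)\geq\eta\lambda_k^\tau(x_0).
\]
Let $v\in T_{x_0}\Gamma$ be a unit vector and $\xi=Dg^k(x_0)v$. At $\xi,2\xi,\dots,(r+1)\xi$ the function $h_k$ takes the values $c_k,0,\dots,0$. Its $r$-th difference with step $\xi$ is at most $C_0|\xi|^r$ in absolute value. Therefore
\[
\eta e^{k\tau}\lambda_k(x_0)\leq c_k\leq C_0|Dg^k(x_0)v|^r,
\]
which is $(R_r)$.
\end{proof}

\section{Attractors of Linear Maps}\label{sec:lin}

Let $f=A$ be invertible with spectral radius less than one. The attractor $M_A$ is the limit of the Minkowski sums of ellipsoids
\[
M_N=F^N(\{0\})=\sum_{k=0}^{N-1}A^k\overline{B_\eps(0)}.
\]
It is convex and is a union of $\eps$-balls, so its boundary is $C^1$, as observed in \cite{LRTa}. Since $\lambda_k(x,n)=1/|(A^T)^{-k}n|\leq\|A^k\|$, condition $(R_0)$ always holds. We call $A$ \emph{nonresonant} if $|\mu|^2\neq|\mu'|$ for all eigenvalues $\mu,\mu'$.

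The map $\lambda^{-1/2}D\beta|_\Delta$ does not depend on $x$. It defines a continuous invertible cocycle over the map $n\mapsto n'$ of the compact sphere, and it preserves $\omega$. By a \emph{solution} we mean an orbit $v_k=(\xi_k,\nu_k)$ of this cocycle, over an orbit $(n_k)$. By \eqref{eq:Db}, the numbers $q_k=\ip{\xi_k}{\nu_k}$ satisfy
\begin{equation}\label{eq:q}
q_{k+1}=q_k+\eps|\nu_{k+1}|^2.
\end{equation}

\begin{lemma}\label{lem:bdd}
If $A$ is nonresonant, every bounded solution $(v_k)_{k\in\mathbb Z}$ is zero.
\end{lemma}

\begin{proof}
Suppose first that $\nu_k\equiv0$ and $\xi_0\neq0$. Then $|\xi_k|^2=|A^k\xi_0|^2\,|(A^T)^{-k}n_0|$ for $k\in\mathbb Z$. Let $a_-\leq a_+$ be the extreme moduli of the eigenvalues of $A$ that occur in the spectral decomposition of $\xi_0$. Define $b_-\leq b_+$ in the same way for $A^T$ and $n_0$. Boundedness as $k\to+\infty$ gives $a_+^2\leq b_-$, and boundedness as $k\to-\infty$ gives $b_+\leq a_-^2$. So $a_+^2=b_-$, contradicting nonresonance.

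For a general bounded solution, \eqref{eq:q} shows that $\nu_k\to0$ as $|k|\to\infty$. Every limit of its translates to $\pm\infty$ is then of the first kind, so $v_k\to0$. The monotone sequence $q_k$ thus tends to zero at both ends. Hence $\nu_k\equiv0$, and the solution is zero.
\end{proof}

\begin{lemma}\label{lem:linR2}
If $A$ is nonresonant, then $\partial M_A$ is $C^2$ and $(R_2)$ holds.
\end{lemma}

\begin{proof}
Consider finite solutions $v_0,\dots,v_N$, $N\geq1$, with $\xi_0=0$. We claim that
\begin{equation}\label{eq:dec}
|v_j|\leq C\theta^{N-j}|v_N|\qquad(0\leq j\leq N),
\end{equation}
with $C$ and $\theta\in(0,1)$ independent of the solution.

By \eqref{eq:q}, $\eps|\nu_1|^2\leq q_N\leq|v_N|^2$. As $v_1=(\eps\nu_1,\nu_1)$, we get $|v_0|\leq C|v_N|$. Suppose that $\max_j|v_j|/|v_N|$ is unbounded over all such solutions. Normalise the maximum to be $1$ and translate it to time zero. The values at both ends tend to zero, so both ends recede to infinity. In the limit we get a nonzero bounded solution, contrary to Lemma \ref{lem:bdd}. Applying this to initial segments, we obtain $|v_j|\leq C_1|v_k|$ for $j\leq k$.

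Next, there is $m$ such that always $|v_{k-m}|\leq\frac12|v_k|$ for $m\leq k\leq N$. Otherwise there would be arbitrarily long intervals $k-m\leq j\leq k$ on which $(2C_1)^{-1}\leq|v_j|/|v_k|\leq C_1$. Centring them would again produce a nonzero bounded solution. This proves \eqref{eq:dec}.

The body $M_N$ has smooth boundary with positive curvature. Its boundary point with normal $n$ is $\eps\sum_{k<N}A^k(A^T)^kn/|(A^T)^kn|$, so its outer normal bundle is $\beta^N(\{0\}\times S^{d-1})$. Let $S_N(n)$ be the shape operator at that point. Then $0\leq S_N\leq\eps^{-1}$, and the graph of $S_N(n)$ consists of end values $v_N$ of solutions as above. For $N'\geq N$, take one vector in the graph of $S_N(n)$ and one in that of $S_{N'}(n)$, and move both back $N$ steps. Invariance of $\omega$ and \eqref{eq:dec} give $\|S_N(n)-S_{N'}(n)\|\leq C\theta^{2N}$. So $S_N$ converges uniformly on the sphere to a continuous limit $S_\infty$.

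Locally the hypersurfaces $\partial M_N$ are graphs of convex functions with a $C^1$ limit, so they converge to $\partial M_A$ in $C^1$. By the uniform convergence of $S_N$, they converge in $C^2$, and $S(x)=S_\infty(n(x))$. Letting $N\to\infty$ in \eqref{eq:dec} gives \eqref{eq:back} at every point, with $\theta^2$ in place of $\theta$. This is $(R_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
For each modulus $b$ of an eigenvalue, let $E_b^*\subset\R^d$ be the spectral subspace of $A^T$ belonging to the eigenvalues of modulus $b$. Every forward orbit on the sphere approaches one of these invariant subspaces. So each ergodic measure of $\beta|_L$ is carried by some $L\cap\{n\in E^*_b\}$. Every $b$ occurs, because this set is nonempty, compact and invariant.

For such a measure, $\lambda_k$ has exponent $\log b$. Let $a_1,\dots,a_{d-1}$ be the moduli of the eigenvalues, with multiplicity and with one copy of $b$ removed. On the invariant subbundle $\{\nu=0\}$ of $\Delta$, the map $D\beta$ acts as $A|_{n^\perp}$. The hyperplane $n^\perp$ contains the spectral subspaces of $A$ for all moduli other than $b$, so the Lyapunov exponents on this subbundle are the $\log a_i$. By \eqref{eq:om}, the exponents on $\Delta$ are
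\[
\log a_i\quad\text{and}\quad\log(b/a_i),\qquad i=1,\dots,d-1.
\]
Each pair is symmetric about $\frac12\log b$.

Suppose that $(R_2)$ holds. Then $L$ is $C^1$ by Lemma \ref{lem:C2}, and all $d-1$ exponents on $TL\subset\Delta$ are greater than $\frac12\log b$. This forces $a_i^2\neq b$ for all $i$, and the exponents on $TL$ are $\log\max\{a_i,b/a_i\}$. Together with Lemma \ref{lem:linR2}, this shows that $(R_2)$ is equivalent to nonresonance.

If $A$ is resonant, then $(R_r)$ fails for every $r\geq2$, and so does the stated condition, since $2\in[r/(r-1),r]$. Moreover, $M_A$ is not weakly persistent, by Theorem \ref{thm:R2}. In view of Lemma \ref{lem:cont}(c), this proves the last assertion of the theorem.

If $A$ is nonresonant, apply \eqref{eq:var} to $\varphi_k=\log(\lambda_k\|(Dg^k)^{-1}\|^r)$. It shows that $(R_r)$ holds exactly when
\[
b<\max\{a,b/a\}^r
\]
for all moduli $a,b$ of eigenvalues; for $a=b$ this is automatic. With $t=\log b/\log a$, the inequality says that $t>r$ or $t<r/(r-1)$. Theorem \ref{thm:2} completes the proof.
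\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M.-C. Arnaud, \emph{Fibr\'es de Green et r\'egularit\'e des graphes $C^0$-lagrangiens invariants par un flot de Tonelli}, Ann. Henri Poincar\'e 9 (2008).

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).

\bibitem{CI} G. Contreras and R. Iturriaga, \emph{Convex Hamiltonians without conjugate points}, Ergodic Theory Dynam. Systems 19 (1999).

\bibitem{CIS} G. Contreras, R. Iturriaga and H. S\'anchez-Morgado, \emph{On the creation of conjugate points for Hamiltonian systems}, mp\_arc 97-487.

\bibitem{Eb} P. Eberlein, \emph{When is a geodesic flow of Anosov type? I}, J. Differential Geom. 8 (1973).

\bibitem{Fa} A. Fathi, \emph{Regularity of $C^1$ solutions of the Hamilton--Jacobi equation}, Ann. Fac. Sci. Toulouse Math. 12 (2003).

\bibitem{Fed} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. 93 (1959).

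\bibitem{Fen} N. Fenichel, \emph{Persistence and smoothness of invariant manifolds for flows}, Indiana Univ. Math. J. 21 (1971).

\bibitem{GLS} M. Gidea, R. de la Llave and T. M-Seara, \emph{Geometric, topological and dynamical properties of conformally symplectic systems, normally hyperbolic invariant manifolds, and scattering maps}, arXiv:2508.14794.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{HLW} Y. Huang, J. Li and L. Wang, \emph{On the sharpness of the $C^1$-norm threshold for perturbations in the normally hyperbolic invariant manifold theorem---a toy model perspective}, arXiv:2608.04862.

\bibitem{KMW} D. Kong, J. E. Massetti and L. Wang, \emph{Quantitative persistence and regularity of invariant graphs for dissipative twist maps}, arXiv:2610.35068.

\bibitem{K} K. Kourliouros, J. S. W. Lamb, M. Rasmussen, W. H. Tey, K. G. Timperi and D. Turaev, \emph{Smooth persistence of attractors for set-valued dynamical systems: a boundary map approach}, arXiv:2303.01895.

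\bibitem{KLR} K. Kourliouros, I. P. Longo and M. Rasmussen, \emph{Invariant sets and boundary systems of nonautonomous differential inclusions}, arXiv:2604.26713.

\bibitem{LRR} J. S. W. Lamb, M. Rasmussen and C. S. Rodrigues, \emph{Topological bifurcations of minimal invariant sets for set-valued dynamical systems}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{LRTa} J. S. W. Lamb, M. Rasmussen and W. H. Tey, \emph{Attractors of linear maps with bounded noise}, arXiv:2310.03437.

\bibitem{LRTb} J. S. W. Lamb, M. Rasmussen and W. H. Tey, \emph{Bifurcations of the H\'enon map with additive bounded noise}, arXiv:2504.02776.

\bibitem{Man} R. Ma\~n\'e, \emph{Persistent manifolds are normally hyperbolic}, Trans. Amer. Math. Soc. 246 (1978).

\bibitem{Rug} R. O. Ruggiero, \emph{On the creation of conjugate points}, Math. Z. 208 (1991).

\bibitem{Sch} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998).

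\end{thebibliography}

\end{document}
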